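\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{Langevin algorithms with a fixed step at degenerate minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unadjusted Langevin algorithms for the Gibbs measure with density proportional to $e^{-f(x)/t}$, when $t\to0$ and the step is held fixed. The algorithm starts near a compact connected set of minimizers of a real-analytic function $f$. This set may have arbitrary singularities and the Hessian may be arbitrarily degenerate. We prove that after polynomially many iterations the law of the algorithm is within $t^{1/30}$, in total variation, of an explicit measure. This measure depends on the scheme only through its stationary variance for one-dimensional quadratic potentials. In particular a scheme which is exact for Gaussian targets, such as the Leimkuhler--Matthews scheme or BAOAB, is asymptotically exact for all these potentials, at every linearly stable step. We deduce the limit laws of the algorithms at degenerate minima and the exact asymptotic bias of the resulting estimator of the learning coefficient. The results also cover smooth minima of finite order and definable flat minima.
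\end{abstract}

\section{Introduction}

The Gibbs measure $\pi_t$, with density proportional to $e^{-f/t}$, concentrates on the minimizers of $f:\R^d\to\R$ as $t\to0$. At a non-degenerate minimum its fluctuations are Gaussian \cite{Hwa80}. Building on \cite{AH10}, Bras \cite{Bra22} obtained rates and non-Gaussian limit laws at degenerate minima from a nested expansion of $f$. For analytic $f$, resolution of singularities describes $\pi_t$ near an arbitrary set of minimizers. The main exponent in that description is the learning coefficient of singular learning theory \cite{Wat09}.

These results are largely motivated by Langevin algorithms, the simplest being the Euler scheme
\begin{equation}\label{eq:euler}
X_{n+1}=X_n-\gamma\nabla f(X_n)+\sqrt{2\gamma t}\,\xi_{n+1},\qquad \xi_n\sim\mathcal N(0,I).
\end{equation}
Such a scheme does not preserve $\pi_t$, so the results apply to it only if its bias is controlled as $t\to0$. The classical estimates \cite{TT90,DM17,VW19} accumulate the error of one step over the relaxation time of the dynamics. At a degenerate minimum this time diverges, and the estimates require $\gamma\to0$ as $t\to0$.

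\medskip

Sharper results are known for particular geometries and vanishing steps. Limit diffusions on a smooth manifold of minimizers with non-degenerate normal Hessian are derived in \cite{Kat91,LWA22,SSP24}, and scaling limits at flat minima of convex functions are studied in \cite{CMM22,ZMM26}. For general analytic potentials, Larsson \cite{Lar26} identifies a candidate limit of the continuous dynamics. Meanwhile Langevin algorithms with a constant step, started at a minimizer, are used to estimate learning coefficients \cite{LFW23}. Hitchcock and Hoogland \cite{HH25} list the explanation of this local sampling as an open problem, and \cite[Remark E.12]{EUQ26} asks for the bias due to the step to be quantified. The bias is computed for a quadratic potential in \cite[Appendix B]{Cai26}, where it is observed that the moment equations do not close in the singular case.

\medskip

This paper answers these questions for algorithms using the full gradient, near any compact connected set of minimizers of an analytic function. The step is fixed and is only required to be linearly stable. For the Euler scheme we prove that the law of $X_n$ is asymptotic in total variation to the measure with density proportional to
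\begin{equation}\label{eq:eulerlaw}
\det\Big(I-\frac\gamma2\nabla^2f\Big)\exp\Big(-\frac1t\Big(f-\frac\gamma4|\nabla f|^2\Big)\Big).
\end{equation}
To first order in $\gamma$ this agrees with the formal expansion of \cite{BKK85}. The same determinant was found in \cite{DML21} in the implicit regularizer of gradient descent with label noise. We give the corresponding formula for a general class of schemes, with or without momentum. For the two schemes of Leimkuhler and Matthews \cite{LM13} the formula gives $\pi_t$ itself: \emph{exactness for Gaussian targets implies asymptotic exactness at every analytic minimum.}

The proof has a local part and a global part. The non-negativity of $f$ forces certain cross derivatives to be small. We deduce that the Langevin semigroup regularizes up to the scale $t^{1/4}$, whatever the singularity, whereas one step of the algorithm has size $t^{1/2}$. On functions which are regular at the scale $t^{1/4}$, the scheme acts as an explicit reversible diffusion, up to an error in the drift which is polynomially smaller than $t$. We then show that such an error hardly changes a Gibbs measure with analytic potential, however small its spectral gap. This part uses level sets and a decomposition theorem from o-minimal geometry \cite{KP06}.

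\medskip

Section \ref{sec:def} defines the potentials and the schemes, and Section \ref{sec:main} states the main results. Section \ref{sec:local} contains the local analysis and Section \ref{sec:stab} the stability result. The main theorems are proved in Section \ref{sec:proofs}. The appendix establishes two Poincar\'e inequalities.

\section{Definitions and notations}\label{sec:def}

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $\nabla^jf$ for the tensor of derivatives of order $j$, and $W[v]$ for the contraction of a symmetric tensor $W$ with a vector $v$. For a positive definite matrix $K$, $|W|_K$ is the norm of the tensor obtained by applying $K^{1/2}$ to one index of $W$. Scalar functions act on symmetric matrices through their eigenvalues. We set $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$, and $\Xi_\#\mu$ is the image of $\mu$ by a map $\Xi$. ``Definable'' means definable in a fixed o-minimal expansion of the real field \cite{vdD98}.

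\begin{definition}\label{def:tame}
Let $\cM\subset\R^d$ be non-empty, compact and connected. We say that $f$ has a tame minimum on $\cM$ if, on some open neighbourhood of $\cM$:
\begin{enumerate}
\item $f$ is $\mathcal C^\infty$, non-negative, and vanishes exactly on $\cM$;
\item there is a definable $\mathcal C^1$ function $f_0$ with $|f-f_0|\le f^2$.
\end{enumerate}
\end{definition}

\noindent\textbf{Remark:} The second condition holds with $f_0=f$ when $f$ is real-analytic, and also for flat functions such as $e^{-1/|x|^2}$. If $\cM=\{0\}$ and $f(x)\ge c|x|^{2p}$, it holds with $f_0$ the Taylor polynomial of degree $4p$.

\begin{definition}\label{def:scheme}
A Langevin scheme is a Markov chain $Z_n=(Y_n,V_n)\in\R^d\times(\R^d)^q$, $q\ge0$, with position $X_n=Y_n+\mathbf c^TV_n$, such that
\begin{equation}\label{eq:scheme}
Y_{n+1}=Y_n-\gamma\nabla f(X_n)+\sqrt t\,\zeta_{n+1},\qquad
V_{n+1}=\mathbf AV_n-\mathbf b\,\nabla f(X_n)+\sqrt t\,\zeta'_{n+1}.
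\end{equation}
Here $\gamma>0$, $\mathbf b,\mathbf c\in\R^q$, and $\mathbf A\in\R^{q\times q}$ has spectral radius less than $1$. The $(\zeta_n,\zeta'_n)$ are independent centred Gaussian vectors with covariance $\mathbf S\otimes I_d$, where $\mathbf S$ is indexed by $\{0,\dots,q\}$ and $\mathbf S_{00}=2\gamma$. None of these data depends on $t$. Let
$$\mathbf e_0=\binom10,\qquad \mathbf e=\binom1{\mathbf c},\qquad
\bM(\lambda)=\begin{pmatrix}1&0\\0&\mathbf A\end{pmatrix}-\lambda\binom\gamma{\mathbf b}\mathbf e^T,\qquad
\Sigma_j(\lambda)=\sum_{0\le i<j}\bM(\lambda)^i\,\mathbf S\,(\bM(\lambda)^T)^i.$$
The scheme is stable up to $L>0$ if $\bM(\lambda)$ has spectral radius less than $1$ for $\lambda\in(0,L]$ and $\Sigma_{q+1}(\lambda)$ is positive definite for $\lambda\in[0,L]$.
\end{definition}

The last condition says that the noise reaches every component of the state.

\section{Convergence of Langevin schemes}\label{sec:main}

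\subsection{Gaussian targets}

For $d=1$ and $f(x)=\lambda x^2/2$, the stationary variance of $X_n$ is $t\,r(\lambda)/\lambda$, where
$$r(\lambda):=\lambda\,\mathbf e^T\Sigma_\infty(\lambda)\,\mathbf e .$$
The function $r$ is rational and positive on $(0,L]$, and $r(0)=1$ by the proof of Lemma \ref{lem:linear}. The scheme is exact for Gaussian targets when $r\equiv1$. In the following examples $\theta>0$, $\rho\in[0,1)$, and the assertions are computations with matrices of size at most $2$.

\begin{enumerate}
\item The Euler scheme \eqref{eq:euler} has $q=0$. It is stable if $\gamma L<2$, and $r(\lambda)=(1-\gamma\lambda/2)^{-1}$.
\item The Leimkuhler--Matthews scheme is $X_{n+1}=X_n-\gamma\nabla f(X_n)+\sqrt{\gamma t/2}\,(\xi_n+\xi_{n+1})$. Take $V_n=\sqrt t\,\xi_n$ and $Y=X+\sqrt{\gamma/2}\,V$. It is stable if $\gamma L<2$, and $r\equiv1$.
\item The BAOAB scheme is
$$V_{n+1}=\rho(V_n-\theta\nabla f(X_n))+\sqrt{(1-\rho^2)t}\,\xi_{n+1},\qquad X_{n+1}=X_n+\tfrac\theta2(V_n-\theta\nabla f(X_n)+V_{n+1}).$$
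Take $\gamma=\frac{\theta^2(1+\rho)}{2(1-\rho)}$ and $Y=X+\frac\gamma\theta V$. It is stable if $\theta^2L<4$, and $r\equiv1$.
\item The noisy heavy ball is $V_{n+1}=\rho V_n-\theta\nabla f(X_n)+\sqrt{2\theta(1-\rho)t}\,\xi_{n+1}$, $X_{n+1}=X_n+V_{n+1}$. Take $\gamma=\frac\theta{1-\rho}$ and $Y=X+\frac\rho{1-\rho}V$. It is stable if $\theta L<2(1+\rho)$, and $r(\lambda)=\big(1-\frac{\theta\lambda}{2(1+\rho)}\big)^{-1}$.
\end{enumerate}

\subsection{Statement of the problem}

From now on $f$ has a tame minimum on $\cM$, and the scheme is stable up to some $L$ strictly larger than all eigenvalues of $\nabla^2f$ on $\cM$. We fix a small enough neighbourhood $U$ of $\cM$ and let $\pi_t\propto\mathbf 1_Ue^{-f/t}dx$. Nothing is assumed on $f$ away from $\cM$. We want the law of $X_n$ as $t\to0$, for $n$ large enough that the chain has explored $\cM$.

Define
$$\Theta(\lambda)=\int_0^\lambda\frac{r(v)-1}v\,dv,\qquad
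\vartheta=\frac12\tr\Theta(\nabla^2f),\qquad
\widetilde f=f-\frac12\Big\langle\nabla f,\frac{\Theta'}r(\nabla^2f)\,\nabla f\Big\rangle,$$
and the probability measure
\begin{equation}\label{eq:nu}
\nu_t(dx)\ \propto\ \mathbf 1_U(x)\,\det\big(r(\nabla^2f(x))\big)^{-1/2}\,e^{-\vartheta(x)}\,e^{-\widetilde f(x)/t}\,dx.
\end{equation}
If $r\equiv1$ then $\nu_t=\pi_t$. For the Euler scheme $\nu_t$ is given by \eqref{eq:eulerlaw}. For the heavy ball it is given by \eqref{eq:eulerlaw} with $\theta/(1+\rho)$ in place of $\gamma$.

\subsection{Main results}

\begin{theorem}[Law of the scheme]\label{thm:main}
For every $\beta>0$ there are $c,t_0>0$ such that the following holds for $t\le t_0$ and for every initial state with $X_0\in U$ and $f(X_0)+|V_0|^2\le t^{1-c}$.
\begin{enumerate}
\item With probability at least $1-\exp(-t^{-c})$, we have $X_n\in U$ and $f(X_n)+|V_n|^2\le t^{1-\beta}$ for all $n\le\exp(t^{-c})$.
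\item For $t^{-2d-11}\le n\le\exp(t^{-c})$,
$$\TV\big(\Law(X_n),\nu_t\big)\le t^{1/30}.$$
\end{enumerate}
In particular $\TV(\Law(X_n),\pi_t)\le t^{1/30}$ in this range if the scheme is exact for Gaussian targets.
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Quadratic potentials show that $r\equiv1$ is also necessary for asymptotic exactness at all tame minima.
\item For analytic $f$ the initial condition is cheap to obtain. The \L ojasiewicz inequality gives $|\nabla f|\ge f$ near $\cM$, so gradient descent started near $\cM$ reaches $f\le t$ in $O(1/t)$ iterations.
\item Some upper bound on $n$ is needed, since the chain may eventually leave $U$ and may be transient. The theorem concerns one well and does not give the relative weights of several wells.
\item We have not optimized the exponents $1/30$ and $2d+11$. The constants $c$ and $t_0$ are not explicit.
\end{enumerate}

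In the next two theorems $c>0$ is small enough, the initial state is as in Theorem \ref{thm:main}, and $n=n(t)$ satisfies $t^{-2d-12}\le n\le\exp(t^{-c})$. The first one carries the limit laws of \cite{Bra22} over to the algorithms. As in that paper, $\ast$ is the coordinate-wise product.

\begin{theorem}[Isolated degenerate minimum]\label{thm:single}
Let $\cM=\{0\}$. Assume that $f(t^\alpha\ast x)/t\to g(x)$ locally uniformly, where $\alpha\in(0,1/2]^d$ and $g$ is coercive. Write $x=(x',x'')$, where $x'$ collects the coordinates with $\alpha_i=1/2$, and let $H'$ be the corresponding block of $\nabla^2f(0)$. Let $(X',X'')$ have density proportional to $e^{-g}$ and let $\overline X=\E[X'\mid X'']$. Then, in law as $t\to0$,
$$t^{-\alpha}\ast X_n\longrightarrow\big(\overline X+r(H')^{1/2}(X'-\overline X),\ X''\big).$$
\end{theorem}

Thus the degenerate coordinates have the correct limit law for every stable scheme.

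When $f$ is analytic there are a rational number $\lambda^\star>0$ (the learning coefficient), an integer $m\ge1$, a constant $C>0$ and a probability $\pi_0$ on $\cM$ such that, for bounded continuous $\varphi$,
\begin{equation}\label{eq:laplace}
t^{-\lambda^\star}\log^{1-m}(1/t)\int_U\varphi\,e^{-f/t}dx\ \longrightarrow\ C\int\varphi\,d\pi_0 ;
\end{equation}
see \cite{Wat09} and \cite[Section 3]{Lar26}. The standard estimator of $\lambda^\star$ is the time average of $f/t$.

\begin{theorem}[Analytic case]\label{thm:llc}
Let $f$ be real-analytic near $\cM$. As $t\to0$, $X_n$ converges in law to $\nu_0\propto e^{-\vartheta}\pi_0$, and in probability
$$\frac1{nt}\sum_{k<n}f(X_k)\ \longrightarrow\ \lambda^\star+\frac12\int\tr\big(r(\nabla^2f)-I\big)\,d\nu_0 .$$
\end{theorem}

The estimator is therefore consistent for the Leimkuhler--Matthews and BAOAB schemes, at every stable step. For the Euler scheme $\nu_0\propto\det(I-\frac\gamma2\nabla^2f)^{1/2}\pi_0$, and the bias is $\frac\gamma2\int\tr\big(\nabla^2f\,(2I-\gamma\nabla^2f)^{-1}\big)d\nu_0$.

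\section{Expansion of the scheme near a degenerate minimum}\label{sec:local}

\subsection{Conventions and scales}

We modify $f$ away from $\cM$ so that it is smooth on $\R^d$, positive outside $\cM$, and equal to $|x|^2$ outside a ball. This is harmless, because we shall prove that the chain stays close to $\cM$. We extend $\vartheta$ to a smooth function with compact support and set
$$f_t=f+t(\vartheta+\|\vartheta\|_\infty),\qquad \mu\propto e^{-f_t/t}dx,\qquad \cL=t\Delta-\nabla f_t\cdot\nabla,\qquad P_u=e^{u\cL}.$$
The semigroup $P_u$ is reversible for the probability $\mu$. The functions $f$ and $f_t$ are non-negative and their derivatives of order at least $2$ are bounded uniformly in $t\le1$. Hence $|\nabla f|^2\le Cf$, and $\sqrt f$ and $\sqrt{f_t}$ are uniformly Lipschitz.

Throughout, $t$ is small and the positive constants $c,C$ do not depend on $t$. We write $a\prec b$, or $a=O_\prec(b)$, if for every $\varepsilon>0$ we have $|a|\le t^{-\varepsilon}b$ for $t$ small enough, uniformly in points, times and test functions. A function $\Lambda=\Lambda(t)$ is called \emph{admissible} if $\log^2(1/t)\le\Lambda\prec1$. We fix one and put
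$$R=\Lambda^2,\qquad\eta=e^{-R^2},\qquad N=\lceil t^{-1/14}\rceil,\qquad J=N^3,\qquad s=(R^5t)^{-1/2},$$
$$\Omega=\{f_t\le R^4t\},\qquad\Omega'=\{f_t\le R^5t\},\qquad\cZ(a)=\{(y,v):\ f(y)\le at,\ |v|^2\le at\}.$$

\subsection{Bounds on the cross derivatives}

The following inequalities are of a classical type, used for instance in \cite{FP78}. They are a quantitative form of the vanishing of cross terms at order $4$ in \cite{Bra22}.

\begin{lemma}\label{lem:cross}
Let $g\in\{f,f_t\}$ and $g(x)\le\omega^4$, $\omega>0$. For a constant $C_0\ge1$, the matrix $K=\nabla^2g(x)+C_0\omega^2I$ satisfies $K\ge\omega^2I$, and for unit vectors
$$|\nabla g(x)\cdot v|\le C\omega^2|v|_K,\qquad|\nabla^3g(x)[v_1,v_2,v_3]|\le C\big(|v_1|_K+|v_2|_K+|v_3|_K\big).$$
\end{lemma}

\begin{proof}
Let $a_j=\nabla^jg(x)[v^{\otimes j}]/j!$. Since $g(x\pm\tau v)\ge0$,
$$|a_1\tau+a_3\tau^3|\le\omega^4+a_2\tau^2+C\tau^4\qquad(\tau>0).$$
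Taking $\tau=\omega$ gives $a_2\ge-C\omega^2$, hence the first claim. Let $\kappa=|v|_K\ge\omega$. The inequalities at $\tau$ and $2\tau$ give $|a_1|\tau+|a_3|\tau^3\le C(\omega^4+\kappa^2\tau^2+\tau^4)$. Taking $\tau=\omega^2/\kappa$ gives $|a_1|\le C\omega^2\kappa$, and $\tau=\kappa$ gives $|a_3|\le C\kappa$. We conclude by polarization.
\end{proof}

\subsection{Regularization up to the scale $t^{1/4}$}

\begin{lemma}\label{lem:kernel}
Let $u\ge1$.
\begin{enumerate}
\item $P_u(x,\cdot)\le Ct^{-d/2}e^{2f(x)/t}\mu$, and $\mu(f>at)\le Ct^{-d/2}e^{-a/2}$.
\item $\|\nabla^jP_u\psi\|_\infty\le C_jt^{-j/2}\|\psi\|_\infty$, and $|\nabla P_1\psi|\le CP_1|\nabla\psi|$.
\item Started in $\Omega$, the diffusion generated by $\cL$ leaves $\Omega'$ before time $s$ with probability at most $e^{-cR^5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta f_t$ is bounded, Girsanov's formula bounds the transition density at a time $v\le1$ by
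$$C(tv)^{-d/2}\exp\Big(\frac{f_t(x)-f_t(y)}{2t}-\frac{|x-y|^2}{4tv}\Big).$$
As $f_t(y)\le2f_t(x)+C|x-y|^2$, the first bound holds at a small fixed time, and then at all later times. The second one follows from $\int e^{-f_t/t}\ge ct^{d/2}$ and $\int e^{-f/2t}\le C$.

After dividing the space variable by $\sqrt t$, the noise is of order one and the drift has uniformly bounded derivatives of all positive orders. So item 2 is standard \cite[Chapter 1]{Cer01}.

Fix a small $c_1>0$. By item 1, $f_t\le c_1R^5t$ at all integer times up to $s$, outside an event of probability $e^{-cR^5}$. On a unit time interval, Gronwall's lemma bounds $\sqrt{f_t/t}$ by $C$ times the sum of its initial value and the oscillation of the Brownian motion. Item 3 follows.
\end{proof}

For $2\le u\le s$ we use the notations
$$\delta=u^{-1/2},\qquad\ell=\sqrt{tu},\qquad K=\nabla^2f_t+C_0\delta^2I.$$
Note that $\sqrt t\le\delta^2$. On $\Omega'$, Lemma \ref{lem:cross} applies with $\omega^2=1/s\le\delta^2$. So $K\ge\delta^2I$ there, the bound on $\nabla^3f_t$ holds with this $K$, and
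\begin{equation}\label{eq:grad}
|W[\nabla f_t]|+|W[\nabla f]|\le CR^{5/2}\sqrt t\,|W|_K\qquad\text{for every symmetric tensor }W.
\end{equation}
For Borel $\psi:\R^d\to[0,1]$ let $\cG_0=P_u\psi+\eta$. If $\psi$ is also $1$-Lipschitz, let $\cG_1=\ell\,(P_u|\nabla\psi|+\eta)$.

\begin{proposition}\label{prop:reg}
Let $\phi=P_u\psi$ and $\cG\in\{\cG_0,\cG_1\}$. On $\Omega$ we have $\sqrt t\,|\nabla\log\cG|\prec\delta$ and, for fixed $i\ge0$ and $j\ge1$,
$$t^{j/2}|\nabla^j\cL^i\phi|\prec\delta^{2i+j}\cG,\qquad t^{j/2}|\nabla^j\cL^i\phi|_K\prec\delta^{2i+j+1}\cG.$$
\end{proposition}

\begin{proof}
We use Bernstein's method. For $0\le v\le u-1$ and $i,j\ge0$ put
$$W_{ij}=u^i\ell^j\,\nabla^j\cL^iP_{1+v}\psi,\qquad a_{ij}=|W_{ij}|,\qquad b_{ij}=\sqrt u\,|W_{ij}|_K\quad(j\ge1),\qquad b_{i0}=0.$$
We have to show that $a_{ij},b_{ij}\prec\cG$ at $v=u-1$.

\medskip
\textbf{Commutators.} Let $S_{ij}=u\langle W_{ij},(\partial_v-\cL)W_{ij}\rangle$, so that $S_{i0}=0$. For $j\ge1$, commuting $\nabla^j$ with $\cL$ produces three kinds of terms. On $\Omega'$ they are bounded as follows, using $u\ell^2\le1$.
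\begin{itemize}
\item The terms with $\nabla^2f_t$ contribute $-jb_{ij}^2+jC_0a_{ij}^2$.
\item The terms with $\nabla^3f_t$, present for $j\ge2$, contribute at most $C(b_{ij}a_{i,j-1}+a_{ij}b_{i,j-1})$. This is Lemma \ref{lem:cross} in an eigenbasis of $K$.
\item The higher derivatives of $f_t$ contribute at most $Ca_{ij}\sum_{1\le l\le j-2}a_{il}$.
\end{itemize}
Therefore
\begin{equation}\label{eq:comm}
S_{ij}\le-\tfrac12b_{ij}^2+Ca_{ij}b_{i,j-1}+C\sum_{1\le l\le j}a_{il}^2 .
\end{equation}
The definition of $\cL$ and \eqref{eq:grad} also give, for $i\ge1$,
\begin{equation}\label{eq:time}
a_{i0}\le C\big(a_{i-1,2}+R^{5/2}b_{i-1,1}\big).
\end{equation}

\textbf{Bound on $a_{ij}$.} Let $\cG=\cG_k$ with $k\in\{0,1\}$, fix an integer $m$, and set
$$p=1+R^{-2},\qquad c_{ij}=R^{-6i}\Big(\frac{(p-1)v}{mu}\Big)^{2i+j-k},\qquad Q=\eta^4+\sum_{k\le2i+j\le m}c_{ij}a_{ij}^2 .$$
We have $ut|\nabla W_{ij}|^2=a_{i,j+1}^2$ and $ut|\nabla Q|^2\le4Q\sum c_{ij}a_{i,j+1}^2$. Hence
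$$u(\partial_v-\cL)Q^{p/2}\le\frac p2\,Q^{p/2-1}\sum\Big(u\,\partial_vc_{ij}\,a_{ij}^2+2c_{ij}S_{ij}-2(p-1)c_{ij}a_{i,j+1}^2\Big).$$
Since $c_{ij}$ decreases with $j$, \eqref{eq:comm} gives $\sum2c_{ij}S_{ij}\le CQ-\frac12\sum c_{ij}b_{ij}^2$. The weight $c_{0k}$ is constant. The other weights satisfy $u\,\partial_vc_{ij}\le(p-1)c_{i,j-1}$ for $j\ge1$, and $u\,\partial_vc_{i0}\le(p-1)R^{-6}c_{i-1,1}$. By \eqref{eq:time}, the terms with $\partial_vc_{ij}$ are absorbed by the negative ones. We obtain
$$u(\partial_v-\cL)Q^{p/2}\le CQ^{p/2}\quad\text{on }\Omega'.$$
By Lemma \ref{lem:kernel}, $Q\le t^{-C}$ on $\Omega'$. At $v=0$ we have $Q=\eta^4+a_{0k}^2\le C$, so $Q^{p/2}\le C(a_{0k}+\eta^2)$. It\^o's formula, stopped at the exit time from $\Omega'$, gives on $\Omega$
$$Q^{p/2}\big|_{v=u-1}\le CP_{u-1}\big(a_{0k}|_{v=0}\big)+C\eta^2+t^{-C}e^{-cR^5}\le C\cG .$$
As $\cG\ge e^{-2R^2}$, we have $\cG^{1/p}\le C\cG$. At $v=u-1$ the weights are at least $R^{-C}$. Since $m$ is arbitrary, $a_{ij}\prec\cG$ for all $(i,j)\ne(0,0)$. The bound on $a_{01}$ with $k=0$, applied to $\psi$ or to $|\nabla\psi|$, gives the bound on $\nabla\log\cG$.

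\medskip
\textbf{Bound on $b_{ij}$.} We have $u\,\partial_vW_{ij}=W_{i+1,j}$. So by \eqref{eq:grad},
$$|S_{ij}|\le Ca_{ij}\big(a_{i+1,j}+a_{i,j+2}+R^{5/2}b_{i,j+1}\big).$$
With \eqref{eq:comm} this gives $b_{ij}^2\prec\cG\,(\cG+b_{i,j-1}+b_{i,j+1})$. Thus, if $b_{ij}\prec u^\kappa\cG$ for all $j$, then $b_{ij}\prec u^{\kappa/2}\cG$ for all $j$. Since $K$ is bounded we can start from $\kappa=1/2$, and iterating gives $b_{ij}\prec\cG$.
\end{proof}

\subsection{The linearized scheme}

Let $a$ be admissible and $Z_0=z=(y,v)\in\cZ(a)$. Put $G=\nabla f(y)$ and $H=\nabla^2f(y)$. Let $\widehat Z_j$ be the scheme with the same initial state and the same noise, with $\nabla f(x)$ replaced by $G+H(x-y)$. We write
$$F_j=\nabla f(X_j),\qquad D_j=X_j-Y_j,\qquad\widehat F_j=G+H(\widehat X_j-y),\qquad\widehat D_j=\widehat X_j-\widehat Y_j.$$
In an orthonormal eigenbasis of $H$, the chain $\widehat Z$ splits into $d$ independent Gaussian chains. By Lemma \ref{lem:cross}, an eigenvalue $\lambda$ and the corresponding coordinate of $G$ satisfy
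\begin{equation}\label{eq:G}
-1/J\le-C\sqrt{at}\le\lambda\le L,\qquad|G_\lambda|\le C\sqrt{at}\,\big(|\lambda|+\sqrt{at}\big)^{1/2}.
\end{equation}
At time $\gamma j$, the Ornstein--Uhlenbeck process with generator $t\Delta-(G+H(x-y))\cdot\nabla$ started at $y$ has, in this coordinate, mean $\bar y_j$ and variance $t\sigma_j^2$, where
$$\bar y_j=y_\lambda-\frac{1-e^{-\gamma\lambda j}}\lambda G_\lambda,\qquad\sigma_j^2=\frac{1-e^{-2\gamma\lambda j}}\lambda.$$
For $j\le2J$, $\sigma_j^2$ is comparable to $\min(j,1/|\lambda|)$. The case $\lambda=0$ is understood by continuity.

\begin{lemma}\label{lem:linear}
In each coordinate, for $0\le j\le2J$ and with $\varepsilon_j=e^{-cj|\lambda|}$:
\begin{enumerate}
\item The vectors $\E\widehat Z_j-(\bar y_j,0)$, $\E\widehat D_j$ and $\E\widehat F_j$ are $O(\sqrt{at/(j+1)})$. Also $|\E\widehat F_j|\prec\sqrt t\,(|\lambda|+\sqrt t)^{1/2}$.
\item $\mathrm{Cov}(\widehat Z_j)=t\Sigma_j=t\big(\sigma_j^2\,\mathbf e_0\mathbf e_0^T+O(1)\big)$ and $\mathrm{Var}(\widehat X_j)=t\big(r(\lambda)\sigma_j^2+O(\varepsilon_j)\big)$.
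\item $\mathrm{Cov}\big(\widehat F_j,\widehat D_j+\frac\gamma2\widehat F_j\big)=t\big(r(\lambda)-1+O(|\lambda|\varepsilon_j)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\lambda$, $\bM=\bM(\lambda)$ has a simple eigenvalue $1-\gamma\lambda+O(\lambda^2)$, with spectral projector $\mathbf e_0\mathbf e_0^T+O(\lambda)$. The rest of its spectrum lies in a fixed disc of radius less than $1$. For $\lambda$ away from $0$ the whole spectrum does. So, for $j\le2J$, and for all $j$ when $\lambda>0$,
\begin{equation}\label{eq:powers}
\bM^j\mathbf e_0=e^{-\gamma\lambda j}\mathbf e_0+O(|\lambda|\varepsilon_j),\qquad
\bM^j=e^{-\gamma\lambda j}\mathbf e_0\mathbf e_0^T+O(e^{-c'j}+|\lambda|\varepsilon_j)=O(\varepsilon_j).
\end{equation}
Solving the recursion for the mean gives
$$\E\widehat Z_j=(y_\lambda,0)+\bM^j(0,v_\lambda)-\frac{G_\lambda}\lambda(I-\bM^j)\mathbf e_0 .$$
By \eqref{eq:G}, $|G_\lambda|\varepsilon_j\le C\sqrt{at/(j+1)}$. This and \eqref{eq:powers} give the bounds on $\E\widehat Z_j$ and $\E\widehat D_j$. Then $\E\widehat F_j=G_\lambda e^{-\gamma\lambda j}+O(|\lambda|\sqrt{at/(j+1)})$, which proves item 1.

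Summing \eqref{eq:powers} and using $\mathbf S_{00}=2\gamma$ gives $\Sigma_j=\sigma_j^2\mathbf e_0\mathbf e_0^T+O(1)$. For $\lambda>0$ this includes $j=\infty$, so $r(\lambda)=1+O(\lambda)$. The covariance in item 3 equals $t\lambda\,\mathbf e^T\Sigma_j\mathbf w$, where $\mathbf w=\mathbf e-\mathbf e_0+\frac{\gamma\lambda}2\mathbf e$ satisfies $\mathbf e_0^T\mathbf w=\gamma\lambda/2$. If $\lambda\le0$ then $\varepsilon_j\ge c$, and the remaining claims follow at once. If $\lambda>0$, then
$$\Sigma_\infty-\Sigma_j=\bM^j\Sigma_\infty(\bM^T)^j=\lambda^{-1}e^{-2\gamma\lambda j}\mathbf e_0\mathbf e_0^T+O(\varepsilon_j).$$
This gives the variance of $\widehat X_j$, and reduces item 3 to the identity $\lambda\mathbf e^T\Sigma_\infty\mathbf w=r(\lambda)-1$. To prove it, consider the stationary scheme with $t=1$ and $F=\lambda X$. The stationarity of $\E Y^2$ reads $\E[FY]=1+\frac\gamma2\E F^2$. Hence $\E[F(X-Y+\frac\gamma2F)]=\lambda\E X^2-1=r(\lambda)-1$.
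\end{proof}

The following map multiplies the variance of each fast direction by $r(\lambda)$. Near $\cM$ let
$$\Xi(x)=x+\chi(\nabla^2f(x))\nabla f(x),\qquad\chi(\lambda)=\frac{\sqrt{r(\lambda)}-1}\lambda,$$
and let $\Xi(x)=x$ elsewhere.

\begin{lemma}\label{lem:short}
There is a constant $C_1\ge1$ such that, for admissible $a'\le a$ and $z\in\cZ(a)$:
\begin{enumerate}
\item With probability at least $1-e^{-a}$, for all $j\le2J$,
$$Z_j\in\cZ(C_1a),\qquad|Z_j-\widehat Z_j|+|F_j-\widehat F_j|\le Cat(j+1)^2.$$
\item $\PP\big(Z_J\notin\cZ(C_1a')\big)\le e^{-a'}+2P_{\gamma J}\big(y,\{f>a't\}\big)$.
\item $\TV\big(\Law(X_J),\,\Xi_\#P_{\gamma J}(y,\cdot)\big)\prec1/N$.
\item $\TV\big(\Law(Z_J),\Law(Z_{J+1})\big)\le1-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that $\sqrt t\,J^2\le C/N$. Let $\mathcal B$ be the centred box with half-sides $(|\lambda|+1/J)^{-1/2}$ in the eigenbasis of $H$. We claim that
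\begin{equation}\label{eq:box}
|x-y|\prec\sqrt{tJ},\quad f(x)\le a't,\quad x'-x\in C\sqrt{a't}\,\mathcal B\quad\Longrightarrow\quad f(x')\le C'a't .
\end{equation}
Indeed $\nabla^2f(x)=H+o(1/J)$. By Lemma \ref{lem:cross}, the linear and quadratic Taylor terms at $x$ are then $O(a't)$, and the remainder is $O_\prec((tJ)^{3/2})=o(t)$.

\smallskip
1. With probability at least $1-e^{-a}$, all coordinates of all $\widehat Z_j$, $j\le2J$, are within $C\sqrt a$ standard deviations of their means. By Lemma \ref{lem:linear} and \eqref{eq:G}, we then have $|\widehat V_j|\le C\sqrt{at}$, $\widehat Y_j-y\in C\sqrt{at}\,\mathcal B$ and $|\widehat X_j-y|^2\le Cat(j+1)$. The powers of $\bM$ are bounded, so
$$|Z_j-\widehat Z_j|\le C\sum_{i<j}|X_i-y|^2.$$
By induction $|Z_j-\widehat Z_j|\le Catj^2=o(\sqrt t)$. The bound on $F_j-\widehat F_j$ follows, and \eqref{eq:box} with $a'=a$ gives $Z_j\in\cZ(C_1a)$.

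\smallskip
2. The drift of $\cL$ differs from that of the Ornstein--Uhlenbeck process by $O(|x-y|^2+t)$. By Girsanov's formula and Pinsker's inequality,
\begin{equation}\label{eq:OU}
\TV\big(P_{\gamma J}(y,\cdot),\,\mathcal N(\bar y_J,t\sigma_J^2)\big)\prec\sqrt{tJ^3},
\end{equation}
where the Gaussian law is the product over the eigendirections. So $P_{\gamma J}(y,\cdot)$ gives mass at least $3/4$ to $\bar y_J+C\sqrt{a't}\,\mathcal B$. If $P_{\gamma J}(y,\{f>a't\})\ge1/2$ there is nothing to prove. Otherwise this box contains a point where $f\le a't$. Repeat the argument of item 1 with $C\sqrt{a'}$ standard deviations. Since $\sqrt{at/J}=o(\sqrt t)$, with probability at least $1-e^{-a'}$ we get $Y_J\in\bar y_J+C\sqrt{a't}\,\mathcal B$ and $|V_J|\le C\sqrt{a't}$. We conclude by \eqref{eq:box}.

\smallskip
3. Let $\xi$ be a standard Gaussian vector of fixed dimension, and let $e$ be a map with $|e|+|\nabla e|\prec1/N$ on the ball of radius $\Lambda$. The change of variables formula gives
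\begin{equation}\label{eq:near}
\TV\big(\Law(\xi+e(\xi)),\Law(\xi)\big)\prec1/N .
\end{equation}
Let $\xi$ be the standard Gaussian vector which generates the last $q+1$ noises before time $J$. Condition on the earlier noises, assuming the bounds in the proof of item 1 up to time $J-q-1$. Then $t^{-1/2}\widehat Z_J$ is an affine function of $\xi$. Its linear part has a bounded right inverse, because $\Sigma_{q+1}\ge cI$. On the ball $|\xi|\le\Lambda$, the function $t^{-1/2}(Z_J-\widehat Z_J)$ is $O_\prec(\sqrt tJ^2)$. Its derivative is $O_\prec(\sqrt{tJ})$, because $|\nabla^2f(X_j)-H|\prec\sqrt{tJ}$. So \eqref{eq:near} gives
\begin{equation}\label{eq:ZhatZ}
\TV\big(\Law(Z_J),\Law(\widehat Z_J)\big)\prec1/N,
\end{equation}
and the same holds at time $J+1$.

For $|x-y|\prec\sqrt{tJ}$, the map $\Xi$ differs from $x\mapsto x+\chi(H)(G+H(x-y))$ by $O_\prec(tJ)$, and their derivatives differ by $O_\prec(\sqrt{tJ})$. This affine map has linear part $r(H)^{1/2}$ and moves $\bar y_J$ by $O_\prec(\sqrt{t/J})$. As $c\le\sigma_J^2\le CJ$, \eqref{eq:OU} and \eqref{eq:near} show that $\Xi_\#P_{\gamma J}(y,\cdot)$ is within $O_\prec(1/N)$ of $\mathcal N(\bar y_J,t\,r(\lambda)\sigma_J^2)$. By Lemma \ref{lem:linear}, $\widehat X_J$ has the same mean up to $O_\prec(\sqrt{t/J})$ and the same variances up to factors $1+O(1/J)$. This proves item 3.

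\smallskip
4. The means of $\widehat Z_J$ and $\widehat Z_{J+1}$ differ by $o(\sqrt t)$, and $cI\le\Sigma_J\le\Sigma_{J+1}\le\Sigma_J+CI$. So their laws are at distance at most $1-c$, and we apply \eqref{eq:ZhatZ}.
\end{proof}

\subsection{The generator of the scheme}

\begin{proposition}\label{prop:gen}
Let $\gamma J\le u\le s$, let $\phi$ and $\cG$ be as in Proposition \ref{prop:reg}, and let $Z_0=(y,v)\in\cZ(R)$. Then
$$\Big|\frac{\E\phi(Y_N)-\phi(y)}{\gamma N}-\cL\phi(y)\Big|\prec\big(N^{-1/2}\delta^3+N^2\delta^4\big)\,\cG(y).$$
\end{proposition}

\begin{proof}
We stop the chain at the first time when the conclusion of Lemma \ref{lem:short}(1), with $a=R^3$, fails. In each one-step expansion we also discard the event $|\zeta_{j+1}|>R^{3/2}$. For the stopped chain and for the linearized chain, all the quantities below have moments bounded by powers of $1/t$. So these truncations, and their removal at the end, cost $O(e^{-cR^3})$, which is smaller than $\delta^4\cG$.

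The segments $[Y_j,Y_{j+1}]$ and $[Y_j,X_j]$ then lie in $\Omega$ and have length $O_\prec(\sqrt t)$. Since $N\delta\le CN^{-1/2}$, Proposition \ref{prop:reg} gives $\cG\le2\cG(y)$ on all of them. We omit the factor $\cG(y)$ in the error terms. If $x\in\Omega$ and $|x-X_j|\prec k\sqrt t$ with $k\ge1$, then $K(X_j)\le O_\prec(k)K(x)$, because $K\ge\sqrt t\,I$. So \eqref{eq:grad} gives
\begin{equation}\label{eq:gain}
|W[F_j]|\prec\sqrt{kt}\,|W|_{K(x)} .
\end{equation}
In view of Proposition \ref{prop:reg}, a contraction with $F_j$ gains a factor $\delta$ over a contraction with an arbitrary vector of length $\sqrt t$.

\medskip
\textbf{One step.} Let $\E_j$ be the expectation given the past at time $j$. Expand $\phi(Y_{j+1})$ at $Y_j$ to order $3$. The remainder is $O_\prec(\delta^4)$. The terms of order $3$ with non-zero mean contain $F_j$, so they are also $O_\prec(\delta^4)$. Thus, with derivatives taken at $Y_j$,
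$$\gamma^{-1}\big(\E_j\phi(Y_{j+1})-\phi(Y_j)\big)=-\nabla\phi\cdot F_j+t\Delta\phi+\tfrac\gamma2\nabla^2\phi[F_j,F_j]+O_\prec(\delta^4).$$
Introduce
$$\Gamma:=\nabla f\cdot\nabla\phi=t\Delta\phi-\cL\phi-t\nabla\vartheta\cdot\nabla\phi .$$
The second expression shows that $\sqrt t\,|\nabla\Gamma|\prec\delta^3$ and $t|\nabla^2\Gamma|\prec\delta^4$. We expand $\Gamma(X_j)=F_j\cdot\nabla\phi(X_j)$ at $Y_j$ in two ways, using \eqref{eq:gain} for the second:
$$\Gamma(X_j)=\Gamma+\nabla\Gamma\cdot D_j+O_\prec(\delta^4)=\nabla\phi\cdot F_j+\nabla^2\phi[F_j,D_j]+O_\prec(\delta^4).$$
Eliminating $\nabla\phi\cdot F_j$ gives
\begin{equation}\label{eq:step}
\frac{\E_j\phi(Y_{j+1})-\phi(Y_j)}\gamma=\cL\phi+t\nabla\vartheta\cdot\nabla\phi-\nabla\Gamma\cdot D_j+\nabla^2\phi\big[F_j,D_j+\tfrac\gamma2F_j\big]+O_\prec(\delta^4).
\end{equation}

\textbf{Freezing the coefficients.} For $j<N$ we move the point of evaluation in \eqref{eq:step} from $Y_j$ to $y$.

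$\triangleright$ A first order expansion and \eqref{eq:gain} give $\E_i\cL\phi(Y_{i+1})-\cL\phi(Y_i)\prec\delta^4$. So $\E\cL\phi(Y_j)=\cL\phi(y)+O_\prec(N\delta^4)$.

$\triangleright$ Each of $t\nabla\vartheta\cdot\nabla\phi$ and $\sqrt t\,\nabla\Gamma$ changes by $O_\prec(\delta^4)$ along a segment $[Y_i,Y_{i+1}]$.

$\triangleright$ By \eqref{eq:gain} with $k=N$, the last term changes by $O_\prec(N^{1/2}\delta^4)$ along such a segment.

We then replace $(F_j,D_j)$ by $(\widehat F_j,\widehat D_j)$. By Lemma \ref{lem:short}(1) this costs $O_\prec(\delta^2\sqrt tN^2)$. The total error is $O_\prec(N^2\delta^4)$.

\medskip
\textbf{Averaging.} All derivatives are now taken at $y$. We have $(H^2)^{1/2}+\sqrt t\,I\le CK(y)$ and $t|\nabla^2\phi|_K\prec\delta^3$. Also $|\lambda|\varepsilon_j\le C|\lambda|^{1/2}(j+1)^{-1/2}$. So items 1 and 3 of Lemma \ref{lem:linear} give
$$\E\Big(-\nabla\Gamma\cdot\widehat D_j+\nabla^2\phi\big[\widehat F_j,\widehat D_j+\tfrac\gamma2\widehat F_j\big]\Big)=t\tr\big((r(H)-I)\nabla^2\phi\big)+O_\prec\big((j+1)^{-1/2}\delta^3\big).$$

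\textbf{Cancellation.} Differentiating $\Gamma=\nabla f\cdot\nabla\phi$ twice,
$$t\big(H\nabla^2\phi+\nabla^2\phi\,H+\nabla^3f[\nabla\phi]\big)=t\nabla^2\Gamma-t\nabla^3\phi[\nabla f]=O_\prec(\delta^4).$$
Multiply by $\frac12\Theta'(H)$ and take the trace. We have $\Theta'(H)H=r(H)-I$ and $\frac12\tr(\Theta'(H)\nabla^3f[w])=\nabla\vartheta\cdot w$. Hence
$$t\tr\big((r(H)-I)\nabla^2\phi\big)+t\nabla\vartheta\cdot\nabla\phi=O_\prec(\delta^4).$$
The expectation of \eqref{eq:step} is therefore $\cL\phi(y)+O_\prec((j+1)^{-1/2}\delta^3+N^2\delta^4)$. We conclude by averaging over $j<N$.
\end{proof}

\section{Stability of the Gibbs measure}\label{sec:stab}

The second condition of Definition \ref{def:tame} and the connectedness of $\cM$ are used only through the following lemma, proved in the appendix.

\begin{lemma}\label{lem:poincare}
There are a constant $C_\star$ and disjoint open sets $O_1,\dots,O_l$, with $l\prec1$ and $\mu(\bigcup_iO_i)\ge1-\eta$, such that for every Lipschitz $\psi:\R^d\to[0,1]$
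\begin{align}
\inf_{b\in\R}\int_{O_i}|\psi-b|\,d\mu&\le C_\star\int_{O_i}|\nabla\psi|\,d\mu\qquad(1\le i\le l),\label{eq:Ploc}\\
\inf_{b\in\R}\int|\psi-b|\,d\mu&\le t^{-d}\int|\nabla\psi|\,d\mu+\eta.\label{eq:Pglob}
\end{align}
\end{lemma}

Without its last three terms, hypothesis \eqref{eq:hyp} below is satisfied by the stationary density of a diffusion whose drift differs from $-\nabla f_t$ by at most $\epsilon t$. In the conclusion, the large constant of \eqref{eq:Pglob} does not multiply $\epsilon$.

\begin{proposition}\label{prop:stab}
Let $\epsilon=t^{1/29}$ and $\kappa\ge0$. Let $h>0$ be smooth, with $\int h\,d\mu\le1$ and $h+|\nabla h|\le e^{4R}$. Assume that for all bounded Lipschitz $\psi\ge0$,
\begin{equation}\label{eq:hyp}
\int\nabla h\cdot\nabla\psi\,d\mu\le\epsilon\int|\nabla\psi|\,h\,d\mu+t^{d+3}\mu(\psi)+\kappa\|\psi\|_\infty+\eta\max(\|\psi\|_\infty,\|\nabla\psi\|_\infty).
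\end{equation}
Then there is $\epsilon'\prec\epsilon$ such that for all $A\ge1+\epsilon'$,
$$\mu(h>A)\le t^{-d-3}\kappa/A+e^{-R^2/2}.$$
\end{proposition}

\begin{proof}
Let $w=\log h$, fix $a_0\ge\epsilon$, and put $\rho=\kappa e^{-a_0}+e^{5R}\eta$. For an interval $I=(a,b)\subset(a_0,a_0+1)$ define
$$w_I=\min\big((w-a)_+,b-a\big),\qquad p(I)=\mu(w\in I),\qquad D(I)=\int|\nabla w_I|\,d\mu .$$
The function $w_I$ vanishes on $\{h\le e^\epsilon\}$, which has measure at least $\epsilon/2$ by Markov's inequality. So \eqref{eq:Pglob} gives
\begin{equation}\label{eq:crude}
\mu(w_I)\le t^{-d-2}\big(D(I)+\eta\big).
\end{equation}
Take $\psi=w_I$ in \eqref{eq:hyp} and divide by $e^a$. With \eqref{eq:crude} we get $\int|\nabla w_I|^2d\mu\le4\epsilon D(I)+\rho$. Integrating $|\nabla w|\le|\nabla w|^2/(8\epsilon)+2\epsilon$ over $\{w\in I\}$ then gives
\begin{equation}\label{eq:band}
D(I)\le4\epsilon\,p(I)+\rho/\epsilon .
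\end{equation}

Choose a median of $w$ on each $O_i$, and suppose that $I$ contains none of these $l$ numbers. Then on each $O_i$ the function $w_I$ has median $0$ or $b-a$, and a median attains the infimum in \eqref{eq:Ploc}. Let $\theta=12C_\star\epsilon$ and $I'=(a+\theta,b-\theta)$. Summing \eqref{eq:Ploc} over $i$ gives $\theta\,p(I')\le C_\star D(I)+\eta$. By \eqref{eq:band},
\begin{equation}\label{eq:contract}
p(I')\le\tfrac13\,p(I)+C\rho/\epsilon^2 .
\end{equation}

Let $k=\lceil R^2\rceil$ and $\epsilon_1=(l+1)(2k+1)\theta\prec\epsilon$. The interval $(a_0,a_0+\epsilon_1)$ contains an interval of length $(2k+1)\theta$ without any of the medians. Applying \eqref{eq:contract} $k$ times shows that its central part $I_0$, of length $\theta$, satisfies $p(I_0)\le C\rho/\epsilon^2$. By \eqref{eq:band}, $D(I_0)\le C\rho/\epsilon$. Finally \eqref{eq:crude} gives
$$\mu(w>a_0+\epsilon_1)\le\theta^{-1}\mu(w_{I_0})\le Ct^{-d-2}\epsilon^{-2}\rho .$$
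This is the claim, with $A=e^{a_0+\epsilon_1}$ and $1+\epsilon'=e^{\epsilon+\epsilon_1}$.
\end{proof}

\section{Proofs of the main theorems using Propositions \ref{prop:gen} and \ref{prop:stab}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Let $Z_0=(y,v)\in\cZ(\Lambda)$ and $\tau=\inf\{i\ge0:\ Z_{iN}\notin\cZ(R)\}$. For $n\ge1$ define the sub-probability
$$\mathsf m=\frac1n\sum_{i<n}\PP\big(Y_{iN}\in\cdot\,,\ i<\tau\big),$$
and let $h$ be the density of $\mathsf mP_s$ with respect to $\mu$. By reversibility and Lemma \ref{lem:kernel}, $h=P_{s-1}h_1$ for some $h_1\le e^{3R}$. So $h+|\nabla h|\le e^{4R}$. The same lemma gives, for $\psi\ge0$ and $u\ge1$,
$$P_u\psi(y)\le B(\psi):=\min\big(\|\psi\|_\infty,\ e^{3\Lambda}\mu(\psi)\big).$$

\medskip
\textbf{Step 1: two inequalities for $\mathsf m$.} Sum Proposition \ref{prop:gen} over the blocks $i<n\wedge\tau$. The sum telescopes and $P_u\psi\ge0$. So for $\gamma J\le u\le s$,
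$$-\frac d{du}\mathsf m(P_u\psi)=-\mathsf m(\cL P_u\psi)\le\frac{B(\psi)}n+O_\prec\big(N^{-1/2}u^{-3/2}+N^2u^{-2}\big)\,\mathsf m(\cG).$$
First take $\cG=\cG_0$. The integral of the error coefficient over $[\gamma J,s]$ is $O_\prec(1/N)$. Gronwall's lemma gives, for $0\le\psi\le1$,
\begin{equation}\label{eq:A}
\mathsf m(P_{\gamma J}\psi)\le\big(1+O_\prec(1/N)\big)\Big(\int\psi\,h\,d\mu+\eta+\frac{sB(\psi)}n\Big).
\end{equation}
Next take $u=s$ and $\cG=\cG_1$. We have $-\mathsf m(\cL P_s\psi)=t\int\nabla h\cdot\nabla\psi\,d\mu$, and
$$\big(N^{-1/2}s^{-3/2}+N^2s^{-2}\big)\sqrt{ts}\prec t^{1+1/28}.$$
By homogeneity, for all bounded Lipschitz $\psi\ge0$,
\begin{equation}\label{eq:B}
\int\nabla h\cdot\nabla\psi\,d\mu\le\epsilon\int|\nabla\psi|\,h\,d\mu+\frac{B(\psi)}{tn}+\eta\max(\|\psi\|_\infty,\|\nabla\psi\|_\infty).
\end{equation}

\textbf{Step 2: the chain does not escape.} Take $n=\lceil e^{4\Lambda}\rceil$. Then \eqref{eq:B} implies \eqref{eq:hyp} with $\kappa=0$, so $\mu(h>2)\le e^{-R^2/2}$. Let $a=R/C_1$ and $\psi=\mathbf 1_{\{f>at\}}$. Then
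$$\int\psi\,h\,d\mu\le2\mu(\psi)+e^{4R-R^2/2}\le e^{-cR},$$
and \eqref{eq:A} gives $\mathsf m(P_{\gamma J}\psi)\le e^{-cR}$. Lemma \ref{lem:short}(1) gives $\PP(\tau<N^2)\le e^{-a}$. The event $\{\tau=i+N^2\}$ requires $i<\tau$ and $Z_{iN+J}\notin\cZ(R)$. So Lemma \ref{lem:short}(2) gives
$$\PP(\tau\le n)\le e^{-a}+n\big(e^{-a}+2\,\mathsf m(P_{\gamma J}\psi)\big)\le e^{-cR},$$
where we used $R=\Lambda^2$. Applying Lemma \ref{lem:short}(1) inside each block,
\begin{equation}\label{eq:stay}
\PP\big(Z_k\in\cZ(C_1R)\text{ for all }k\le e^{4\Lambda}\big)\ge1-e^{-cR}.
\end{equation}

\textbf{Step 3: the time-averaged law.} Now take $n=\lceil t^{-d-5}\rceil$. Then \eqref{eq:B} implies \eqref{eq:hyp} with $\kappa=t^{d+4}$, and Proposition \ref{prop:stab} gives
$$\int(h-1)_+\,d\mu\le\epsilon'+\int_{1+\epsilon'}^{e^{4R}}\mu(h>A)\,dA\le\epsilon'+4Rt+e^{4R-R^2/2}\prec\epsilon .$$
By \eqref{eq:A}, $\mathsf m(P_{\gamma J}\psi)\le\mu(\psi)+O_\prec(\epsilon)$ for all $0\le\psi\le1$. The mass of $\mathsf m$ is at least $1-e^{-cR}$ by Step 2. Hence $\TV(\mathsf mP_{\gamma J},\mu)\prec\epsilon$. With Lemma \ref{lem:short}(3) we obtain, for $k=0$,
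\begin{equation}\label{eq:avg}
\TV\Big(\frac1n\sum_{i<n}\Law(X_{k+iN+J}),\ \Xi_\#\mu\Big)\prec\epsilon .
\end{equation}
The integers $n,N,J$ do not depend on $\Lambda$, and $C_1R$ is also admissible. So this estimate holds for initial states in $\cZ(C_1R)$. By \eqref{eq:stay} and the Markov property, \eqref{eq:avg} holds for all $k\le e^\Lambda$.

\medskip
\textbf{Step 4: removing the average.} We use a coupling of Mineka's type \cite{Lin92}. Let $\Pi$ be the transition kernel of $Z$. By Lemma \ref{lem:short}(4), for $z\in\cZ(C_1R)$ there is a probability $\rho_z$ such that both $\Pi^J(z,\cdot)$ and $\Pi^{J+1}(z,\cdot)$ dominate $2c\rho_z$. Then $\Pi^{J+1}(z,\cdot)\ge c\rho_z\Pi+c\rho_z$.

We can therefore cut the trajectory at randomized stopping times into rounds of three kinds. With probability $c$, a round started at $z$ lasts $J$ steps and its end point has law $\rho_z$. With probability $c$ it lasts $J+1$ steps and its end point has law $\rho_z$. Otherwise it lasts $J+1$ steps and its end point has the residual law.

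Run two copies with the same end points, exchanging the first two kinds of rounds. The difference of their clocks is a lazy symmetric random walk. It reaches $1$ within $i$ rounds with probability at least $1-C/\sqrt i$, and from then on we give both copies the same noise. With \eqref{eq:stay}, this proves for $1\le k\le2e^\Lambda$ that
$$\TV\big(\Law(Z_k),\Law(Z_{k+1})\big)\le C\sqrt{J/k}+e^{-cR}.$$
For $k\ge t^{-2d-11}$, the product of the right side by $nN+J$ is at most $t^{1/4}$. So \eqref{eq:avg} gives
\begin{equation}\label{eq:last}
\TV\big(\Law(X_k),\Xi_\#\mu\big)\prec\epsilon\qquad(t^{-2d-11}\le k\le e^\Lambda).
\end{equation}

\textbf{Step 5: identification of the measure.} On $\cM$, the map $\Xi$ is the identity and has the invertible derivative $r(\nabla^2f)^{1/2}$. As $\cM$ is compact, $\Xi$ is a diffeomorphism between two neighbourhoods of $\cM$. With $G=\nabla f(x)$ and $H=\nabla^2f(x)$, we have $\nabla\Xi(x)=r(H)^{1/2}+O(|G|)$ and $\nabla f(\Xi(x))=r(H)^{1/2}G+O(|G|^2)$. Since $\chi+\frac\lambda2\chi^2=\frac12\Theta'$,
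\begin{equation}\label{eq:fXi}
f(\Xi(x))=f(x)+\tfrac12\langle G,\Theta'(H)G\rangle+O(|G|^3),\qquad\widetilde f(\Xi(x))=f(x)+O(|G|^3).
\end{equation}
So the pull-back of $\nu_t$ by $\Xi$ has density proportional to
\begin{equation}\label{eq:pull}
\exp\big(-f_t/t+O(f^{3/2}/t+f^{1/2})\big).
\end{equation}
For small $U$, this measure and $\mu$ both give mass $o(t)$ to $\{f>\Lambda t\}$. Hence $\TV(\Xi_\#\mu,\nu_t)\prec\sqrt t$. With \eqref{eq:last}, $\TV(\Law(X_k),\nu_t)\prec t^{1/29}$.

\medskip
\textbf{Step 6: conclusion.} Suppose that for some $\beta$ the theorem fails for every $c=1/i$. Choose temperatures $t_i\downarrow0$ at which it fails. Since $f(Y_0)\le C(f(X_0)+|V_0|^2)$, the corresponding initial states lie in $\cZ(Ct_i^{-1/i})$. Define $\Lambda(t_i)=Ct_i^{-1/i}+\log^2(1/t_i)$, and $\Lambda(t)=\log^2(1/t)$ at all other temperatures. This function is admissible. For large $i$, \eqref{eq:stay} and Step 5 then give both items of the theorem at $t_i$, a contradiction. \qed

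\subsection{Proof of Theorem \ref{thm:single}}

Give the variable $x_i$ the weight $\alpha_i$. By Taylor's formula, the hypothesis means that $f$ has no monomial of weight less than $1$ and that $g$ is its part of weight $1$. In particular the convergence holds in $\mathcal C^1$ on compact sets, and $H'$ is the only non-zero block of $\nabla^2f(0)$. Being coercive and weighted homogeneous, $g$ is positive outside $0$. So $f\ge g/2$ near $0$. By dominated convergence, the image of $\mu$ under $x\mapsto t^{-\alpha}\ast x$ converges to the law of $(X',X'')$, as in \cite{AH10,Bra22}.

We have $t^{-1/2}\nabla f(t^\alpha\ast x)\to(\nabla_{x'}g(x),0)$, so that locally uniformly
$$t^{-\alpha}\ast\Xi(t^\alpha\ast x)\longrightarrow\big(x'+\chi(H')\nabla_{x'}g(x),\ x''\big).$$
The polynomial $g$ is quadratic in $x'$, with positive definite Hessian $H'$. Hence $\nabla_{x'}g(X',X'')=H'(X'-\overline X)$. Since $\chi(H')H'=r(H')^{1/2}-I$, the result follows from Theorem \ref{thm:main} and Step 5. \qed

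\subsection{Proof of Theorem \ref{thm:llc}}

By \eqref{eq:laplace}, $\mu\to\nu_0$ weakly. As $\Xi$ is the identity on $\cM$, the first claim follows.

By \eqref{eq:laplace} again, $\int e^{-vf/t}d\mu\to(1+v)^{-\lambda^\star}$ for every $v>-1$. So the moments of $f/t$ under $\mu$ converge, and $\mu(f)/t\to\lambda^\star$. An integration by parts, with a cut-off near $\cM$, gives
$$\frac1t\int\langle\nabla f,\Theta'(\nabla^2f)\nabla f\rangle\,d\mu=\int\mathrm{div}\big(\Theta'(\nabla^2f)\nabla f\big)\,d\mu+o(1)\longrightarrow\int\tr\big(r(\nabla^2f)-I\big)\,d\nu_0 .$$
Let $\varphi=\min(f/t,t^{-1/100})$. By \eqref{eq:fXi} and \eqref{eq:pull}, $\nu_t(\varphi)$ converges to the announced limit.

Let $c_1$ be an exponent given by Theorem \ref{thm:main}. Apply that theorem again with $\beta=\min(c_1,1/100)$, and take $c\le c_1$. Outside an event of probability $\exp(-t^{-c})$, for all $k\le n$ we have $\varphi(X_k)=f(X_k)/t$ and $Z_k$ is an allowed initial state for the exponent $c_1$. Let $\bar\varphi=\varphi-\nu_t(\varphi)$. The Markov property gives
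$$\big|\E[\bar\varphi(X_k)\bar\varphi(X_{k'})]\big|\le Ct^{1/30-1/50}\qquad\text{if }k+t^{-2d-11}\le k'\le n.$$
The remaining pairs $k\le k'$ form a fraction $O(t)$ of all pairs. So $\frac1n\sum_{k<n}\bar\varphi(X_k)\to0$ in $L^2$, which completes the proof. \qed

\appendix
\section{Poincar\'e inequalities on definable sets}

We use the following consequence of the decomposition into L-regular cells with parameters \cite[Section 1]{KP06}. Consider a definable family of subsets of a fixed ball of $\R^d$. There is a constant $C$ such that each member is, up to a null set, a disjoint union of at most $C$ sets which in suitable orthonormal coordinates have the form
\begin{equation}\label{eq:cell}
\{(x',x_d):\ x'\in A',\ g_1(x')<x_d<g_2(x')\}.
\end{equation}
Here $A'$ is open, $g_1<g_2$ are $\mathcal C^1$ with $|\nabla g_i|\le C$, and the data $(A',g_1,g_2)$ belong to a definable family.

\begin{proposition}\label{prop:cells}
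For such a family there is $C$ with the following property. For every $n\ge1$, each member contains at most $Cn^d$ disjoint open sets $O$, which cover it up to a volume $C2^{-n}$ and satisfy
$$\inf_{b\in\R}\int_O|\psi-b|\,dx\le C\int_O|\nabla\psi|\,dx$$
for all bounded locally Lipschitz functions $\psi$ on $O$.
\end{proposition}

\begin{proof}
For $d=1$ the sets \eqref{eq:cell} are bounded intervals. For $d\ge2$ we argue by induction, and it suffices to treat a set \eqref{eq:cell}. Split its base into the sets $A'_j=\{2^{-j-1}<g_2-g_1\le2^{-j}\}$, $j\ge-C$. They belong to one definable family. Discard the indices $j>n$, and apply the induction hypothesis to the other $A'_j$. Above each resulting open set $O'$, take the set $O$ bounded by the graphs of $g_1$ and $g_2$. There are at most $Cn^d$ of them, and the discarded volume is at most $C2^{-n}+\sum_j2^{-j}C2^{-n}$.

The inequality on $O'$ and the one on $(0,1)$ imply the inequality on $O'\times(0,1)$. The map $(x',v)\mapsto(x',g_1+v(g_2-g_1))$ sends this product onto $O$. Its derivative is bounded and its Jacobian is constant up to a factor $2$. So the inequality holds on $O$.
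\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poincare}]
Sublevel sets of $f_0$ are taken in a fixed small definable neighbourhood of $\cM$. Let $E=\{f_0<3R^2t\}$. On $E$ we have $|f_t-f_0|\le Ct$. Outside $E$ we have $f>\frac52R^2t$, so $\mu(E)\ge1-\eta/2$.

The set $E$ is the union of $O(R^2)$ shells $E\cap\{jt\le f_0<(j+1)t\}$, which belong to one definable family. On each shell the density of $\mu$ is constant up to a bounded factor, and it is at most $Ct^{-d/2}$. Proposition \ref{prop:cells} with $n=\lceil3R^2\rceil$ gives the sets $O_i$ and \eqref{eq:Ploc}.

For small $a\ge0$ the compact set $\{f_0\le a\}$ is connected. Indeed it has finitely many components, and each contains a local minimum of $f_0$. A definable $\mathcal C^1$ function has finitely many critical values, so this minimum belongs to the connected set $\cM$.

Let $(x_i)$ be a maximal $t$-separated subset of $E$. It has at most $Ct^{-d}$ points, and the balls $B(x_i,t)$ cover $E$. The balls $B_i=B(x_i,2t)$ have bounded overlap. On each $B_i$ the density of $\mu$ is constant up to a factor $2$, because $|\nabla f_t|\prec\sqrt t$ there. Fix $i_0$ such that $B(x_{i_0},t)$ meets $\cM$, and let $b$ be the mean of $\psi$ on $B_{i_0}$.

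Since $\{f_0\le f_0(x_i)\}$ is connected, $B(x_i,t)$ is joined to $B(x_{i_0},t)$ by a chain of distinct, successively intersecting balls $B(x_j,t)$ which all meet this set. Two successive balls $B_j$ share a ball of radius $t$. The density of $\mu$ on each of them is at least $c$ times its value on $B_i$. The Poincar\'e inequality on balls then gives
$$\int_{B_i}|\psi-b|\,d\mu\le Ct\sum_j\int_{B_j}|\nabla\psi|\,d\mu\le Ct\int|\nabla\psi|\,d\mu .$$
Summing over $i$ proves \eqref{eq:Pglob}.
\end{proof}

\begin{thebibliography}{CMM22}
\small
\bibitem[AH10]{AH10} K.~B. Athreya and C.-R. Hwang. Gibbs measures asymptotics. \emph{Sankhya A}, 72:191--207, 2010.
\bibitem[BKK85]{BKK85} G.~G. Batrouni, G.~R. Katz, A.~S. Kronfeld, G.~P. Lepage, B.~Svetitsky and K.~G. Wilson. Langevin simulations of lattice field theories. \emph{Phys. Rev. D}, 32:2736--2747, 1985.
\bibitem[Bra22]{Bra22} P.~Bras. Convergence rates of Gibbs measures with degenerate minimum. \emph{Bernoulli}, 28(4), 2022.
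\bibitem[Cai26]{Cai26} Y.~Cai. Noise-debiased thermodynamic variance for local learning coefficient probes. arXiv:2606.22389, 2026.
\bibitem[Cer01]{Cer01} S.~Cerrai. \emph{Second Order PDE's in Finite and Infinite Dimension}. Lecture Notes in Math. 1762, Springer, 2001.
\bibitem[CMM22]{CMM22} Z.~Chen, S.~Mou and S.~T. Maguluri. Stationary behavior of constant stepsize SGD type algorithms: an asymptotic characterization. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 6(1), 2022.
\bibitem[DM17]{DM17} A.~Durmus and \'E.~Moulines. Nonasymptotic convergence analysis for the unadjusted Langevin algorithm. \emph{Ann. Appl. Probab.}, 27:1551--1587, 2017.
\bibitem[DML21]{DML21} A.~Damian, T.~Ma and J.~D. Lee. Label noise SGD provably prefers flat global minimizers. arXiv:2106.06530, 2021.
\bibitem[EUQ26]{EUQ26} C.~Elliott, E.~Urdshals, D.~Quarel, M.~Farrugia-Roberts and D.~Murfet. Stagewise reinforcement learning and the geometry of the regret landscape. arXiv:2601.07524, 2026.
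\bibitem[FP78]{FP78} C.~Fefferman and D.~H. Phong. On positivity of pseudo-differential operators. \emph{Proc. Natl. Acad. Sci. USA}, 75:4673--4674, 1978.
\bibitem[HH25]{HH25} R.~Hitchcock and J.~Hoogland. From global to local: a scalable benchmark for local posterior sampling. arXiv:2507.21449, 2025.
\bibitem[Hwa80]{Hwa80} C.-R. Hwang. Laplace's method revisited: weak convergence of probability measures. \emph{Ann. Probab.}, 8:1177--1182, 1980.
\bibitem[Kat91]{Kat91} G.~S. Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. \emph{Ann. Probab.}, 19:1587--1628, 1991.
\bibitem[KP06]{KP06} K.~Kurdyka and A.~Parusi\'nski. Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture. \emph{Adv. Stud. Pure Math.}, 43:137--177, 2006.
\bibitem[Lar26]{Lar26} M.~Larsson. Langevin dynamics along the zero set of real-analytic potentials. arXiv:2608.09840, 2026.
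\bibitem[LFW23]{LFW23} E.~Lau, Z.~Furman, G.~Wang, D.~Murfet and S.~Wei. The local learning coefficient: a singularity-aware complexity measure. arXiv:2308.12108, 2023.
\bibitem[Lin92]{Lin92} T.~Lindvall. \emph{Lectures on the Coupling Method}. Wiley, 1992.
\bibitem[LM13]{LM13} B.~Leimkuhler and C.~Matthews. Rational construction of stochastic numerical methods for molecular sampling. \emph{Appl. Math. Res. Express}, 2013:34--56.
\bibitem[LWA22]{LWA22} Z.~Li, T.~Wang and S.~Arora. What happens after SGD reaches zero loss? A mathematical framework. \emph{ICLR}, 2022.
\bibitem[SSP24]{SSP24} A.~Shalova, A.~Schlichting and M.~Peletier. Singular-limit analysis of gradient descent with noise injection. arXiv:2404.12293, 2024.
\bibitem[TT90]{TT90} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.}, 8:483--509, 1990.
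\bibitem[vdD98]{vdD98} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem[VW19]{VW19} S.~Vempala and A.~Wibisono. Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices. \emph{NeurIPS}, 2019.
\bibitem[Wat09]{Wat09} S.~Watanabe. \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press, 2009.
\bibitem[ZMM26]{ZMM26} J.~Zhang, C.~Mao and D.~Mukherjee. Scaling limits of constant-stepsize SGD at flat minima. arXiv:2607.16384, 2026.
\end{thebibliography}

\end{document}
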